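\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Ex}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\title{Hidden toric symmetry and structural stability\\ of degenerate singularities in smooth integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

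\begin{abstract}
We construct system-preserving torus actions near degenerate singular orbits and fibers of $C^\infty$ integrable Hamiltonian systems, in any dimension and for any corank. The only hypothesis is that the Taylor series of the maximal minors of the differential of the momentum map have no common factor. The torus is transitive on compact orbits, contains the elliptic part of the Poincar\'e--Birkhoff torus at every point, and survives all integrable perturbations that are small in a finite $C^\ell$-norm. It follows that, under this hypothesis, a smooth integrable Hamiltonian has a smooth Birkhoff normal form at an elliptic equilibrium, whatever its resonances. This fails if the Taylor series of the first integrals are merely independent. As an application, we give an algebraic test for structural stability under arbitrary smooth integrable perturbations, and verify it for several infinite series of degenerate singularities, including parabolic orbits and Hamiltonian Hopf bifurcations with resonances.
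\end{abstract}

\section{Introduction}

Let $(M^{2n},\Omega,F)$, $F=(f_1,\dots,f_n)$, be an integrable Hamiltonian system: the functions $f_i$ Poisson commute and are independent on a dense set. Their flows define a local $\R^n$-action, whose orbits we call {\em orbits}. The connected components of the level sets of $F$ are called {\em fibers}. Throughout, {\em smooth} means $C^\infty$.

By the Liouville--Arnold--Mineur theorem, a torus acts near every compact regular fiber and preserves $F$. Near a singular orbit or fiber one looks for a smaller torus with the same property. Such a ``hidden'' symmetry is the starting point for normal forms, for classification and for proofs of structural stability. It is known to exist in the following situations:
\begin{itemize}
\item[--] for {\em real-analytic} systems: at nondegenerate singularities (Vey \cite{vey}, Ito \cite{ito91}), at arbitrary equilibria (Ito \cite{ito89} without resonances, Zung \cite{zung05} in general), at corank-one singularities under mild conditions and at compact orbits of finite type (Zung \cite{zung00,zung03}), and under the periodicity conditions of Kudryavtseva \cite{kud}, who also proved persistence under analytic perturbations;
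\item[--] for {\em smooth} systems: at nondegenerate singularities (Eliasson \cite{eli}, Dufour and Molino \cite{dm}, Zung \cite{zung96}, Miranda and Zung \cite{mz}), at orbits that are not too degenerate in the sense of Bau and Zung \cite{bz}, and at parabolic orbits without resonance in two degrees of freedom (Kudryavtseva and Martynchuk \cite{km}).
\end{itemize}
The analytic proofs for degenerate singularities use complex fibers and analytic continuation. A smooth system has neither, and its real fibers may be too small to carry the relevant cycles. Indeed, Zung \cite{zung02} constructed smooth integrable Hamiltonians with a nonresonant elliptic equilibrium and no differentiable Birkhoff normal form. He suggested that a positive result for degenerate singular points should still hold under suitable conditions on $F$.

We address three groups of questions, all for smooth systems. They are the smooth counterparts of questions posed in \cite{kud}.
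\begin{itemize}
\item[(1a)] Which degenerate singular orbits have a hidden torus action, and what is the dimension of the torus?
\item[(1b)] Does the action extend to a neighbourhood of the whole fiber?
\item[(1c)] Does it persist under smooth integrable perturbations?
\item[(2a)] When does an integrable Hamiltonian have a smooth Birkhoff normal form?
\item[(2b)] Can every integrable perturbation be made symmetric by a change of variables?
\item[(3)] Are the standard degenerate singularities structurally stable under all smooth integrable perturbations?
\end{itemize}
We answer (1a)--(2b) under a single hypothesis, {\em regularity in codimension one} (Definition \ref{def:R}); see Theorems \ref{thm:exist}, \ref{thm:persist}, \ref{thm:birk} and \ref{thm:reduce}. The hypothesis is an open condition, and when it holds it can be read from a finite jet of $F$. It restricts neither the corank nor the resonances. It cannot be weakened to independence of the Taylor series of the $f_i$ (Example \ref{ex:sharp}). For question (3) we give an algebraic test (Theorem \ref{thm:stab}). It applies to the four series of singularities in \cite[Example 3.6]{kud}, whose stability was conjectured there for analytic perturbations (Corollary \ref{cor:stab}).

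The main tool is Theorem \ref{thm:shift}: a smooth $F$-preserving map that is close to the identity is a shift along the orbits by a {\em smooth} time function. It replaces the Hartogs extension theorem. To prove it, we complexify only Taylor polynomials, on boxes that shrink to a point, and make one Newton step on each box.

Remarks.

1) Obtaining a circle action by writing a return map as a shift along orbits is the method of \cite{km}, where the time function is computed explicitly for the parabolic singularity. For classes of planar singularities, smooth shift functions were studied by Maksymenko \cite{mak} and by Martynchuk and V\~u Ng\d{o}c \cite{mv}. The continuous dependence of the periodic integral on the system, left open in \cite[\S4]{km}, follows from Theorems \ref{thm:persist} and \ref{thm:reduce}.

2) The description of the Birkhoff normal form by a torus action is due to Zung \cite{zung05}, and so is the use of algebraic groups of automorphisms near an orbit \cite{zung03}. The linearized form of Theorem \ref{thm:shift} is a division lemma of de Rham type, cf.\ Saito \cite{sai} and Moussu \cite{mou}. Our iteration combines Moser's use of analytic approximations in Newton's method \cite{mos} with Campanato's description of smoothness by polynomial approximation \cite{cam}.

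3) Stability of degenerate singularities under perturbations that keep a given torus symmetry was studied by Kalashnikov \cite{kal}, Duistermaat \cite{dui}, van der Meer \cite{vdm} and Han{\ss}mann \cite{han}; see \cite[\S1.1]{ko} for an overview. Without this restriction, stability was proved for analytic perturbations of parabolic orbits with resonances \cite{kud} and of rank-one bifurcations in three degrees of freedom \cite{kl}, and for smooth perturbations of parabolic orbits without resonance \cite{km}.

4) An analytic system may also have hyperbolic hidden symmetries, which are circle actions on the complexification only \cite{kud}. We construct the symmetries that act on $M$ itself, and make no claim about the hyperbolic ones.

\section{Existence and persistence of a smooth hidden toric symmetry} \label{sec:main}

This section answers the questions (1a)--(1c).

Define $X_f$ by $\Omega(\cdot,X_f)=\ddd f$, and put $X_i=X_{f_i}$. We regard $X=(X_1,\dots,X_n)$ as a linear map $X(x):\R^n\to T_xM$, and denote by $\Phi^t$, $t\in\R^n$, the time-one map of the field $Xt=\sum t_iX_i$. A {\em first integral} is a smooth function annihilated by all $X_i$. Circle actions have period $1$.

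\begin{Definition} \label{def:R}
The map $F$ is {\em regular in codimension one} at $x$ if the Taylor series at $x$ of the $n\times n$ minors of $\ddd F$ have no common non-invertible factor in the ring of formal power series.
\end{Definition}

From now on, $K$ is a compact connected subset of a fiber, invariant under the flows of the $X_i$. The main examples are an equilibrium, a compact orbit and a compact fiber. We do not assume that $F$ is proper.

The orbit of $x\in K$ is a quotient group $(S^1)^{r_c}\times\R^{r_o}$ of $\R^n$; this defines $r_c(x)$. Put $\fs_x=\ker X(x)$. For $t\in\fs_x$, let $A_t$ be the linearization of $Xt$ at $x$. Its {\em elliptic part} $A_t^e$ is the real operator that acts as $i\,\mathrm{Im}\,\mu$ on the generalized eigenspace of $A_t$ with eigenvalue $\mu$. The $A_t$ commute, so
$$
\fe_x=\{A_t^e\mid t\in\fs_x\}
$$
is a vector space. Put $\varkappa_e(x)=\dim\fe_x$.

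\begin{Theorem} \label{thm:exist}
Let $(M,\Omega,F)$ be a smooth integrable system, regular in codimension one at every point of $K$. Then there are a discrete subgroup $\Lambda\subset\R^n$, with linear span $\ft$, and a smooth effective symplectic $F$-preserving action of the torus $T=\ft/\Lambda$ on a neighbourhood of $K$, such that $\xi\in\ft$ acts on $K$ as $\Phi^\xi$. Moreover:

{\rm(a)} For every $x\in K$, the orbit $T\cdot x$ has dimension $r_c(x)$, and linearization at $x$ maps the isotropy algebra of $x$ isomorphically onto $\fe_x$. Thus $T$ is transitive on each compact orbit in $K$, and
$$
\dim T=r_c(x)+\varkappa_e(x)\qquad\mbox{for all } x\in K.
$$

{\rm(b)} The action is Hamiltonian if $K$ is locally connected (for instance, if $K$ is an orbit), or if $\Omega$ is exact near $K$.

{\rm(c)} Every smooth symplectic $F$-preserving circle action near $K$ is given, near $K$, by a homomorphism $S^1\to T$.
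\end{Theorem}

So a compact fiber that contains a compact orbit of dimension $r$ carries an action of a torus of dimension $r+\varkappa_e$ on its neighbourhood. Also, the sum $r_c+\varkappa_e$ is constant along the fiber, although its two terms are not.

\begin{Theorem} \label{thm:persist}
Under the hypotheses of Theorem \ref{thm:exist}, let $U$ be a relatively compact neighbourhood of $K$. There are a $T$-invariant neighbourhood $U_1\subset U$ of $K$, an integer $\ell$ and $\varepsilon>0$ with the following property. Every smooth integrable system $(\tilde\Omega,\tilde F)$ on $U$ that is $\varepsilon$-close to $(\Omega,F)$ in $C^\ell$ admits a smooth symplectic $\tilde F$-preserving action of $T$ on an open set containing $U_1$.

For every $k$ there is $k'$ such that this action tends to the unperturbed one in $C^k(T\times U_1)$ as $(\tilde\Omega,\tilde F)$ tends to $(\Omega,F)$ in $C^{k'}(U)$.
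\end{Theorem}

The perturbed system need not belong to a family of integrable systems, and it need not have a compact orbit near $K$. Both theorems are proved in \S\ref{sec:proof}.

\subsection{On regularity in codimension one} \label{subsec:R}

For an analytic system, Definition \ref{def:R} says that the complex critical set of $F$ has codimension at least two at $x$. The condition holds in the following cases.
\begin{itemize}
\item[(i)] {\em Nondegenerate points.} The lowest-order terms of the minors are the minors of the standard linear-quadratic model, and these are coprime.
\item[(ii)] {\em Corank-one points of finite multiplicity.} Locally $F=(\lambda_1,\dots,\lambda_{n-1},f(x,y,\lambda))$, and the minors generate the ideal $(f_x,f_y)$. The two generators are coprime if $f(x,y,0)$ has finite Milnor number.
\item[(iii)] {\em Points where $F$ has the Taylor series of an analytic system of finite type} \cite{zung03}. The complex fiber then consists of finitely many orbits. So the critical set meets it, and hence the nearby fibers, in dimension $\le n-1$. By Sard's theorem, the critical set has dimension $\le2n-2$.
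\end{itemize}
Further examples appear in \S\ref{sec:stab}. Openness of the condition is proved in Lemma \ref{lem:bezout}.

\section{Smooth normalization of a system and of its perturbations}

Here we answer the questions (2a) and (2b).

\begin{Theorem} \label{thm:birk}
Let $\ddd F(x)=0$, and let the smooth integrable system be regular in codimension one at $x$. Then there are smooth Darboux coordinates centred at $x$ in which every $f_j$ Poisson commutes with the elliptic part of the quadratic part of every $f_i$.

In particular, if the linearization of $X_H$, $H=f_1$, has purely imaginary spectrum, then $H$ is in Birkhoff normal form: it commutes with the semisimple part of its quadratic part. If the $n$ frequencies of $H$ are rationally independent, all $f_j$ are smooth functions of the actions $(x_i^2+y_i^2)/2$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:exist} to $K=\{x\}$. By the equivariant Darboux theorem \cite{wei}, $T$ acts linearly in suitable Darboux coordinates. By Theorem \ref{thm:exist}(a), its generators are then exactly the linear fields $A_t^e$, and they annihilate $F$. If the frequencies are independent, the flow of the semisimple part is dense in the standard $n$-torus, whose smooth invariants are smooth functions of the actions \cite{sch}.
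\end{proof}

By \S\ref{subsec:R}(i), this contains Eliasson's theorem for elliptic points \cite{eli}. In the analytic case, independence of the $f_i$ suffices \cite{ito89,zung05}. The following refinement of the example in \cite{zung02} shows that in the smooth case even independence of their Taylor series does not.

\begin{Ex} \label{ex:sharp}
Let $I_j,\theta_j$, $j=1,2$, be the standard action-angle coordinates on $\R^4$, and let $\gamma>0$ be irrational. Take disjoint small discs $D_k$ centred at $(2^{-k},2^{-k})$ in the open quadrant of the $I$-plane. Choose a smooth function $\gamma(I)$ that equals a positive rational $p_k/q_k$ on $D_k$, with $\gamma(I)-\gamma$ flat at $0$. Let $\chi_k(I)$ be supported in $D_k$ and equal to $1$ near its centre. Put
$$
h=I_1+\gamma(I)I_2,\qquad
g=(I_1-I_2)^2+\sum_k\varepsilon_k\chi_k(I)\cos(p_k\theta_1-q_k\theta_2),\qquad
H=h+e^{-1/h^2}g,
$$
where $\varepsilon_k>0$ decrease so fast that the sum is smooth and flat at $0$. Then $\{h,g\}=0$, so $(H,g)$ is integrable near $0$. Its Taylor series is $(I_1+\gamma I_2,(I_1-I_2)^2)$. The minors are not flat, but they have the common factor $I_1-I_2$.

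Near the centre of $D_k$, reduce by the periodic flow of $h$. The reduced Hamiltonian is, up to a constant, $e^{-1/h^2}(u^2+\varepsilon_k\cos\psi)$, where $u=I_1-I_2$ and $\psi=p_k\theta_1-q_k\theta_2$. It has a saddle at $u=\psi=0$. So there are closed trajectories of $H$, arbitrarily close to $0$, along which the linearized flow grows exponentially. For a smooth function of the actions the growth is at most linear. Hence $H$ has no smooth Birkhoff normal form.
\end{Ex}

Near a compact orbit, the action of Theorem \ref{thm:exist} has a linear model by \cite[Theorem 3.4]{kud}. The next theorem, proved in \S\ref{subsec:reduce}, says that one and the same action serves all nearby integrable systems.

\begin{Theorem} \label{thm:reduce}
In Theorem \ref{thm:persist} one can choose $U_1,\ell,\varepsilon$ so that the following holds.

{\rm(a)} There is a smooth open embedding $\psi:U_1\to U$ that intertwines the unperturbed and the perturbed actions. It tends to the inclusion in $C^\infty$ as the perturbation tends to zero in $C^\infty$.

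{\rm(b)} If $K$ is an orbit, or if $\tilde\Omega-\Omega$ is exact, one can also achieve $\psi^*\tilde\Omega=\Omega$.

{\rm(c)} Suppose, in the situation of {\rm(b)}, that $f_1,\dots,f_k$ generate a torus action near $K$. Then
$$
G=(f_1,\dots,f_k,\ \tilde f_{k+1}\circ\psi,\dots,\tilde f_n\circ\psi)
$$
is an integrable system on $(U_1,\Omega)$. On every open subset of $U_1$ it has the same fibers as $\tilde F\circ\psi$.
\end{Theorem}

Thus, for a compact orbit that is regular in codimension one, structural stability under symmetric perturbations implies structural stability under all smooth integrable perturbations.

\section{Application to structural stability} \label{sec:stab}

We now turn to the question (3).

\begin{Definition} \label{def:stab}
The singularity at $K$ is {\em smoothly structurally stable} if every neighbourhood $U$ of $K$ contains a neighbourhood $U_1$ of $K$ with the following property. For each smooth integrable system $(\tilde\Omega,\tilde F)$ on $U$ that is sufficiently $C^\infty$-close to $(\Omega,F)$, there are open sets $U',\tilde U\subset U$, both containing $U_1$, and a diffeomorphism $U'\to\tilde U$ that takes the fibers of $F|_{U'}$ onto those of $\tilde F|_{\tilde U}$.
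\end{Definition}

Compared with \cite[Definition 4.1]{kud}, we allow smooth perturbations and require a smooth equivalence. Our $U_1$ may be much smaller than $U$, but it does not depend on the perturbation.

Let $K$ be a compact orbit with $F(K)=0$. Write $F=(I,H)$, where $I=(f_1,\dots,f_{n-1})$. Suppose that $I$ generates a torus action near $K$ that is transitive on $K$. Let $\cE$ be the ring of germs along $K$ of smooth invariant functions. Let $\cJ\subset\cE$ be the ideal of all functions $\eta H$, where $\eta$ is an invariant vector field with $\eta I=0$.

\begin{Theorem} \label{thm:stab}
In this situation, let $F$ be regular in codimension one on $K$. Suppose that there are invariant vector fields $\xi_1,\dots,\xi_l$ such that each $\xi_iI$ is a smooth function of $I$, and
$$
1,\ \xi_1H,\ \dots,\ \xi_lH\quad\mbox{span the real vector space}\quad\cE/\big(\cJ+(f_1,\dots,f_n)\big).
$$
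Then the singularity at $K$ is smoothly structurally stable.
\end{Theorem}

\begin{proof}
{\em Step 1.} Suppose that stability fails for some $U$. Then there are integrable systems $(\Omega_j,F_j)\to(\Omega,F)$ and neighbourhoods $U_1^j$ shrinking to $K$ such that the $j$-th system has no equivalence of the required kind for $U_1^j$. By Theorem \ref{thm:reduce}, diffeomorphisms tending to the identity on a fixed neighbourhood of $K$ turn their fibers into those of $(I,H_j)$, where $H_j$ is invariant and $H_j\to H$ in $C^\infty$. Passing to a subsequence, assume that $\|H_j-H\|_{C^j}\le2^{-j^2}$. Cut-off functions in $s$ then give a smooth family of invariant functions $H(s)$ with $H(0)=H$ and $H(2^{-j})=H_j$. It suffices to trivialize the family $F(s)=(I,H(s))$ on a fixed neighbourhood of $K$, for small $s$.

{\em Step 2.} We use the standard homotopy method, cf.\ \cite{poe}. Define $\cE'$ and $\cJ'$ like $\cE$ and $\cJ$, with $s$ as a parameter and $H(s)$ in place of $H$. By the slice theorem and Schwarz's theorem \cite{sch}, the elements of $\cE'$ are the smooth functions of $s$ and of finitely many basic invariants. So the Malgrange preparation theorem \cite{mal} applies to $\cE'/\cJ'$ and the map $(F(s),s)$. It says that any finite set that spans this module modulo the components of the map generates it over the smooth functions of $(F(s),s)$. The set $1,\xi_1H(s),\dots,\xi_lH(s)$ does so, by hypothesis. Hence
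$$
\partial_sH(s)=\eta H(s)+e_0+\sum_ie_i\,\xi_iH(s),
$$
where $\eta I=0$ and the $e_i$ are smooth functions of $(F(s),s)$. The field $\partial_s-\eta-\sum e_i\xi_i$ projects under $(F(s),s)$ to a smooth vector field on $\R^n\times\R$. The flows of these two fields give local diffeomorphisms with $F(s)\circ\psi_s=\chi_s\circ F$ on a fixed neighbourhood of $K$, for small $s$. This contradicts the choice of the sequence.
\end{proof}

The models below are defined on $(D^r\times(S^1)^r\times\C^{n-r})/\Gamma$, with coordinates $(\lambda,\varphi,z)$ and the standard symplectic form, near $K=\{\lambda=0,\ z=0\}$. In cases (a), (c) and (d), the group $\Gamma=\Z_s$ shifts one angle by $1/s$ of its period and multiplies the last complex coordinate by a primitive $s$-th root of unity. In cases (b) and (b$'$) it is trivial. In all cases $u$ is the squared modulus of the last complex coordinate, and
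$$
H=v+g(u),
$$
where $I$, $v$ and $g$ are as follows.
\begin{itemize}
\item[(a)] {\em Parabolic orbit with resonance:} $I=\lambda$, $v+iw=z^s$, and $g=\lambda u$ for $s=3$, $g=u^2+\lambda u$ for $s\ge5$.
\item[(b)] {\em Hamiltonian Hopf bifurcation with resonance $p:\pm q$,} where $p,q>0$ are coprime and $s=p+q\ne2,4$. Here $I=(\lambda,J)$ with $2J=p|z_1|^2\pm q|z_2|^2$, and $v+iw$ is the invariant monomial $z_1^q\bar z_2^p$ or $z_1^qz_2^p$, respectively. We take $g=au^2+\lambda u$, with $a\ne0$ if $s\ge5$.
\item[(b$'$)] {\em The $1:-1$ Hamiltonian Hopf bifurcation:} as in (b) with $p=q=1$ and the minus sign, but with $g=u+au^2+\lambda u$, $a\ne0$.
\item[(c)] {\em Normally elliptic parabolic orbit with resonance:} $I=(\lambda,J)$, $2J=|z_1|^2$, $v+iw=z_2^s$, $g=u^2+(\lambda\pm J)u$, $s\ge5$.
\item[(d)] {\em Swallow-tail with resonance:} $I=(\lambda_1,\lambda_2)$, $s=5$, $v+iw=z^5$, $g=u^3+\lambda_2u^2+\lambda_1u$.
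\end{itemize}

\begin{Corollary} \label{cor:stab}
All the singularities {\rm(a)--(d)} and {\rm(b$'$)} are smoothly structurally stable. So are the corank-one orbits with $I=\lambda\in\R^{n-1}$ for which $H(x,y,\lambda)$ is, up to an additive function of $\lambda$, a versal unfolding of a critical point of finite multiplicity, and the period-doubling orbits $H=x^2\pm y^4+\lambda y^2$ with $\Gamma=\Z_2$.
\end{Corollary}

\begin{proof}
For the last two classes, regularity follows from \S\ref{subsec:R}(ii), and the quotient in Theorem \ref{thm:stab} is spanned by $1$ and the derivatives $\partial H/\partial\lambda_i$.

In the other cases, write $H=H_0+\lambda u$, taking $\lambda=\lambda_1$ in (d). The minors of $\ddd F$ are the coefficients of $\omega_0+\lambda\omega_1$, where $\omega_0=\ddd J\wedge\ddd H_0$ and $\omega_1=\ddd J\wedge\ddd u$. Here differentials are taken in $z$, and $\ddd J$ is omitted if there is no $J$. A common polynomial factor of degree $0$ in $\lambda$ would divide the coefficients of $\omega_1$, which are coprime. One of degree $1$ would make $\omega_0$ and $\omega_1$ proportional, whereas $J,u,v$ are independent. So $F$ is regular in codimension one.

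The ring $\cE$ consists of the smooth functions of $I,u,v,w$. There is a relation $v^2+w^2=P(u,I)$, with $P(u,0)=cu^s$ and $c\ne0$. For a constant $\kappa\ne0$ we have
$$
\{u,v\}=\kappa w,\qquad\{w,u\}=\kappa v,\qquad\{w,v\}=\kappa\,\partial_uP/2.
$$
Taking $\eta=X_u$ and $\eta=X_w$, we see that $w$ and $\partial_uP/2+v\,\partial_ug$ lie in $\cJ$. Let $g_0=g|_{I=0}$ and $W=cu^s-g_0^2$. Modulo $\cJ+(F)$ we get $w=0$, $v=-g_0(u)$ and $W'(u)=0$. So the quotient is spanned by the powers $u^j$ with $j<\operatorname{ord}W'$.

If $s=3$, and in case (b$'$), we have $\operatorname{ord}W'=2$, and $1$ and $\partial_\lambda H=u$ suffice. In the remaining cases $g_0=au^d$ with $a\ne0$ and $\operatorname{ord}W'=d+1$, where $d=3$ in (d) and $d=2$ otherwise. The fields $\partial/\partial\lambda_i$ give $u,\dots,u^{d-1}$. The Euler field in $z$ (in $z_2$ alone for (c)) gives $sv+2u\,\partial_ug\equiv(2d-s)au^d$, and $s\ne2d$. Thus Theorem \ref{thm:stab} applies.
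\end{proof}

\begin{Remark}
Parabolic orbits with resonance of order $4$ have a smooth modulus, so they are not covered by Corollary \ref{cor:stab}. They are regular in codimension one by the same argument. Theorem \ref{thm:reduce} therefore reduces their topological stability to the symmetric case, which was treated by Kalashnikov \cite{kal}.
\end{Remark}

\section{Maps preserving the momentum map are smooth shifts} \label{sec:shift}

Let $F$ be regular in codimension one at $p$. We work on a closed coordinate ball $B$ centred at $p$; the coordinates will be adjusted by a linear change in \S\ref{subsec:bezout}. Put $W_\rho=\{x\mid\max|x_i|<\rho\}$.

\begin{Theorem} \label{thm:shift}
There are integers $N_0,\ell$ such that, for every $E>0$, there are $\varepsilon,\rho_0>0$ with the following property. Let $0<\rho\le\rho_0$. Let $(\tilde\Omega,\tilde F)$ be a smooth integrable system on $B$ that is $\varepsilon$-close to $(\Omega,F)$ in $C^\ell$. Let $\phi:W_{2\rho}\to B$ be a smooth map with
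$$
\tilde F\circ\phi=\tilde F,\qquad\|\phi\|_{C^\ell}\le E,\qquad|\phi(x)-x|\le\rho^{N_0}.
$$
Then there is a smooth map $b:W_\rho\to\R^n$ such that $|b|\le2\rho$ and
$$
\phi(x)=\tilde\Phi^{b(x)}(x)\qquad\mbox{on }W_\rho .
$$
For every $k$ there is $k'$ such that $\|b\|_{C^k}$ is bounded in terms of $\rho$ and the $C^{k'}$-norms of $\tilde\Omega,\tilde F,\phi$.
\end{Theorem}

For the rest of this section we drop the tildes. We regard $X$ as a $2n\times n$ matrix and $\Omega$ as a $2n\times2n$ matrix, so that $\ddd F=(\Omega X)^\top$ and $\ddd F\,X=0$.

Since $\Phi^t$ preserves the fields $X_i$, we have
$$
\Phi^t(x)-\Phi^{t'}(x)=\Big(\int_0^1\ddd\Phi^{t'+s(t-t')}(x)\,\ddd s\Big)X(x)(t-t').
$$
Hence there is $\varepsilon_0>0$, the same for all nearby systems, such that
\begin{equation} \label{eq:inj}
|X(x)(t-t')|\le2\,|\Phi^t(x)-\Phi^{t'}(x)|\qquad\mbox{for $x$ near $p$ and }|t|,|t'|\le\varepsilon_0.
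\end{equation}

\subsection{A uniform B\'ezout identity} \label{subsec:bezout}

Let $\delta=(\delta_\iota)$ be the vector of maximal minors of $X$. They generate the same ideal as the maximal minors of $\ddd F$. By Cramer's rule there are matrices $Y_\iota$, polynomial in the entries of $X$, with
\begin{equation} \label{eq:cramer}
Y_\iota X=\delta_\iota\,\Id.
\end{equation}

For the unperturbed system, the Taylor series of the $\delta_\iota$ at $p$ generate either the unit ideal or an ideal of height at least two. Their restrictions to a generic $2$-plane $\Pi$ therefore generate an ideal that contains all monomials of some degree $\mu\ge1$. Choose linear coordinates with $\Pi=\{x_3=\dots=x_{2n}=0\}$, and put $\nu=\mu(\mu+1)/2\ge\mu$. For a point $x_0$, let $\delta^{x_0}(z_1,z_2)$ be the Taylor polynomial of degree $\nu$ at $x_0$ of the restriction of $\delta$ to $x_0+\Pi$, where $z=x-x_0$.

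\begin{Lemma} \label{lem:bezout}
There are $r,C,c>0$ such that the following holds for all $x_0$ close to $p$ and all systems $C^{\nu+1}$-close to the unperturbed one. For $j=1,2$ there is an identity
$$
\sum_\iota A_{j\iota}(z_1,z_2)\,\delta^{x_0}_\iota(z_1,z_2)=R_j(z_j).
$$
Here the $A_{j\iota}$ are holomorphic and bounded by $C$ for $|z_1|,|z_2|<r$, and $R_j$ is a polynomial of degree $\le\nu$ whose largest coefficient has modulus $1$. Moreover:
\begin{itemize}
\item[\rm(i)] for every $\rho\le1$ there is $s_j\in[\rho/2,\rho]$ such that $|R_j|\ge c\rho^\nu$ on $|z_j|=s_j$;
\item[\rm(ii)] some coefficient of $\delta^{x_0}$ has modulus at least $c$;
\item[\rm(iii)] the system is regular in codimension one at $x_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For the unperturbed system and each $|\alpha|=\mu$, there is a polynomial row $c_\alpha$ with $z^\alpha-c_\alpha\delta^{p}=O(|z|^{\mu+1})$. Use the norm $\|\sum h_\gamma z^\gamma\|=\sum|h_\gamma|r^{|\gamma|}$, and fix $r$ so small that these differences have norm $\le r^\mu/4$. Then $\|z^\alpha-c_\alpha\delta^{x_0}\|\le r^\mu/2$ for all nearby points and systems.

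Write a series $h$ as $h_0+\sum_{|\alpha|=\mu}z^\alpha h_\alpha$, with $\deg h_0<\mu$ and $\|h_0\|+r^\mu\sum\|h_\alpha\|=\|h\|$. Replacing $z^\alpha$ by $c_\alpha\delta^{x_0}$ leaves a remainder of norm $\le\|h\|/2$. By iteration, $h=h_*+A\delta^{x_0}$ with $\deg h_*<\mu$ and $\|A\|\le C\|h\|$. Apply this to $1,z_j,\dots,z_j^\nu$. The $\nu+1$ polynomials $h_*$ lie in a space of dimension $\nu$. A normalized linear relation between them gives the identity.

For (i), write $R_j=c'\prod_{|\zeta|\le2}(z_j-\zeta)\prod_{|\zeta|>2}(1-z_j/\zeta)$, where $\zeta$ runs over the roots. Then $|c'|\ge3^{-\nu}$. Choose $s_j$ at distance at least $\rho/(4\nu+4)$ from all $|\zeta|$.

Assertion (ii) follows from the identity and the bound on $A_{j\iota}$.

For (iii), the identity shows that the Taylor series of the $\delta_\iota$, restricted to $x_0+\Pi$, generate an ideal containing $R_j(z_j)+O(|z|^{\nu+1})$ for $j=1,2$. The initial forms of these two series are nonzero multiples of powers of $z_1$ and of $z_2$. So they are coprime, and hence so are the Taylor series of the $\delta_\iota$.
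\end{proof}

\subsection{Approximate division in a small box}

Fix $x_0$ close to $p$, and consider the boxes
$$
Q_\rho=\{x_0+z\mid|z_1|,|z_2|\le\rho,\ \ |z_i|\le\rho^{\nu+1}\mbox{ for }i\ge3\}.
$$
Let $Q_\rho^\C$ be the corresponding complex polydisc, and $|\cdot|_\rho$ the sup-norm on the real box. Note that $Q_{\rho^{3/2}}$ lies in the image of $Q_\rho$ under the homothety with centre $x_0$ and ratio $\rho^{1/2}$. For polynomials $q$ of bounded degree, rescaling each coordinate gives
\begin{equation} \label{eq:markov}
\sup_{Q_\rho^\C}|q|\le C|q|_\rho,\qquad|\partial^\alpha q|_\rho\le C\rho^{-(\nu+1)|\alpha|}|q|_\rho .
\end{equation}

\begin{Lemma} \label{lem:div}
Let $D\ge2\nu$, and let $\rho$ be small. For every polynomial map $w:\R^{2n}\to\R^{2n}$ of degree $\le D^2$ there is a polynomial map $\beta:\R^{2n}\to\R^n$ of degree $\le D$ such that
$$
|\beta|_\rho\le C\rho^{-\nu}|w|_\rho,\qquad
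|w-X\beta|_{\rho^{3/2}}\le C\rho^{-3\nu}e,\qquad\mbox{where }\ e=|\ddd F\,w|_\rho+\rho^{D/2}|w|_\rho .
$$
The constant $C$ and the threshold for $\rho$ depend only on $D$, on the constants in Lemma \ref{lem:bezout}, and on the $C^{D+2}$-norm of the system.
\end{Lemma}

\begin{proof}
{\em Step 1.} Let $X'$ and $\Omega'$ be the Taylor polynomials of degree $D$ of $X$ and $\Omega$ at $x_0$. Put $P=(\Omega'X')^\top$. On the real box, $X'-X$ and $P-\ddd F$ are $O(\rho^{D+1})$. By \eqref{eq:markov},
$$
PX'=O(\rho^{D+1}),\qquad Pw=O(e)\qquad\mbox{on }Q_\rho^\C .
$$
The minors of $X'$ equal $\delta^{x_0}(z_1,z_2)+O(\rho^{\nu+1})$ on $Q^\C_\rho$. By \eqref{eq:cramer}, the matrix $\sum_\iota A_{j\iota}Y_\iota(X')$ multiplied by $X'$ is a scalar, equal to $R_j(z_j)+O(\rho^{\nu+1})$. On the set
$$
\Sigma_j=\{x_0+z\in Q^\C_\rho\mid|z_j|=s_j\}
$$
this scalar has modulus at least $c\rho^\nu/2$. Dividing by it, we obtain a left inverse $L_j$ of $X'$, holomorphic near $\Sigma_j$, with $L_j=O(\rho^{-\nu})$.

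{\em Step 2.} Fix a point of $\Sigma_j$ and write $L=L_j$. The matrix $S=(\Omega'^\top)^{-1}L^\top$ is a right inverse of $P$, and $S=O(\rho^{-\nu})$. We have a product of square matrices
$$
\begin{pmatrix}L\\P\end{pmatrix}\begin{pmatrix}X'&(\Id-X'L)S\end{pmatrix}
=\begin{pmatrix}\Id&0\\PX'&\Id-PX'LS\end{pmatrix}=\Id+O(\rho).
$$
So the first factor has an inverse of size $O(\rho^{-2\nu})$. This factor sends $w-X'Lw$ to $(0,Pw-PX'Lw)$, which is $O(e)$. Thus $\beta_j=L_jw$ satisfies
$$
w-X'\beta_j=O(\rho^{-2\nu}e)\quad\mbox{on }\Sigma_j .
$$
Subtracting the two estimates and applying $L_1$, we get $\beta_1-\beta_2=O(\rho^{-3\nu}e)$ on $\Sigma_1\cap\Sigma_2$.

{\em Step 3.} For $|z_1|\le\rho/4$, with the other variables as in $Q_\rho^\C$, put
$$
\beta^*(z)=\frac1{2\pi i}\oint_{|\zeta|=s_1}\frac{\beta_1(\zeta,z_2,\dots,z_{2n})}{\zeta-z_1}\,\ddd\zeta .
$$
This function is holomorphic, and it is $O(\rho^{-\nu}|w|_\rho)$. On $\Sigma_2$, the function $\beta_2$ is holomorphic in $z_1$ on the whole disc $|z_1|\le s_1$, so it equals its own Cauchy integral. Hence $\beta^*-\beta_2=O(\rho^{-3\nu}e)$ for $|z_1|\le\rho/4$, $|z_2|=s_2$. On this set, therefore,
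$$
w-X'\beta^*=O(\rho^{-3\nu}e).
$$
By the maximum principle in $z_2$, the same estimate holds on the polydisc $Q_\rho^\C$ contracted by the factor $1/4$.

{\em Step 4.} Let $\beta'$ be the Taylor polynomial of degree $D$ of $\beta^*$ at $x_0$. By Cauchy's estimates, $|\beta'|_\rho\le C\rho^{-\nu}|w|_\rho$, and on $Q_{\rho^{3/2}}$ we have $\beta^*-\beta'=O(\rho^{(D+1)/2-\nu}|w|_\rho)$. Replacing $X'$ by $X$ costs $O(\rho^{D+1-\nu}|w|_\rho)$. Both errors are $O(\rho^{-3\nu}e)$. Take $\beta=\mathrm{Re}\,\beta'$ on $\R^{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shift}}

Put $N_0=6\nu+4$, $\ell=2N_0+2$, and
$$
G(x,t)=\Phi^{-t}(\phi(x))-x,\qquad|t|\le\varepsilon_0 .
$$
We must solve $G(x,b(x))=0$. Fix $x_0\in W_\rho$. All constants below are independent of $x_0$.

{\em Step 1: one Newton step.} For each $N\ge N_0$ there is $r_N>0$, depending only on $N$ and the $C^{2N+2}$-norms of the data, with the following property. Let $\sigma\le\min(r_N,\rho)$, and let $b$ be a polynomial of degree $\le2N$ with
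$$
|b|_\sigma+|\ddd b|_\sigma\le\varepsilon_0/2,\qquad|G(\cdot,b)|_\sigma\le\sigma^N .
$$
Then there is a polynomial $\beta$ of degree $\le2N$ with
\begin{equation} \label{eq:step}
|\partial^\alpha\beta|_\sigma\le C_N\sigma^{N-\nu-(\nu+1)|\alpha|},\qquad
|\beta|_\sigma+|\ddd\beta|_\sigma\le\sigma,\qquad
|G(\cdot,b+\beta)|_{\sigma^{3/2}}\le(\sigma^{3/2})^{N+1}.
\end{equation}

Indeed, put $D=2N$ and $w(x)=G(x,b(x))$. Both $\phi$ and the flows preserve $F$, so $F(x+w(x))=F(x)$. Hence $|\ddd F\,w|_\sigma\le C\sigma^{2N}$. Substitute $b$ into the Taylor polynomial of degree $D$ of $G$ at $(x_0,b(x_0))$. This gives a polynomial $\hat w$ of degree $\le D^2$ with $|w-\hat w|_\sigma\le C\sigma^{D+1}$. Lemma \ref{lem:div}, applied to $\hat w$, gives $\beta$ with
$$
|\beta|_\sigma\le C\sigma^{N-\nu},\qquad|w-X\beta|_{\sigma^{3/2}}\le C\sigma^{2N-3\nu}.
$$
The first two estimates in \eqref{eq:step} follow from \eqref{eq:markov}, because $N-2\nu-1\ge2$. Finally, on $Q_{\sigma^{3/2}}$,
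$$
G(x,b+\beta)=\Phi^{-\beta}(x+w)-x=w-X(x)\beta+O(|\beta||w|+|\beta|^2)=O(\sigma^{2N-3\nu}).
$$
Since $2N-3\nu\ge\frac32(N+1)+\frac12$, the last estimate in \eqref{eq:step} holds for small $\sigma$.

{\em Step 2: iteration.} Take $\rho_0\le\min(r_{N_0},\varepsilon_0/4,1/4)$, and take $\rho_0$ and $\varepsilon$ so small that Lemma \ref{lem:bezout} and \eqref{eq:inj} apply. Fix an integer $k>\nu$, and then $N\ge N_0$ with $N\ge\nu+1+(\nu+1)(k+1)$.

Put $\sigma_j=\rho^{(3/2)^j}$, so that $\sum\sigma_j\le2\rho$. Start with $b_0=0$ and the exponent $N_0$. Apply Step 1 repeatedly, setting $b_{j+1}=b_j+\beta_j$. After the step at scale $\sigma_j$ with exponent $N_j$, put $N_{j+1}=N_j+1$ if $N_j<N$ and $\sigma_{j+1}\le r_{N_j+1}$; otherwise put $N_{j+1}=N_j$. The hypotheses of Step 1 hold at each stage, since $|b_j|_{\sigma_j}+|\ddd b_j|_{\sigma_j}\le2\rho$. Moreover, $N_j=N$ from some index on, and this index does not depend on $x_0$.

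By \eqref{eq:step}, the series $\sum_j|\partial^\alpha\beta_j|_{\sigma_j}$ converge for $|\alpha|\le k+1$, uniformly in $x_0$. So the Taylor polynomials of degree $k$ of the $b_j$ at $x_0$ converge to a polynomial $\pi_{x_0}$. Its coefficients are bounded uniformly in $x_0$, and $|\pi_{x_0}(x_0)|\le2\rho$.

The functions $w_j=G(\cdot,b_j)$ are uniformly bounded in $C^{k+1}(Q_{\sigma_j})$. This box contains the ball of radius $\tau_j=\sigma_j^{\nu+1}$ about $x_0$, on which $|w_j|\le\sigma_j^N\le\tau_j^{k+1}$ for large $j$. By Taylor's formula, the $k$-jet of $w_j$ at $x_0$ is $O(\tau_j)$. In the limit, the $k$-jet of $G(\cdot,\pi_{x_0})$ at $x_0$ vanishes. Consequently
\begin{equation} \label{eq:jet}
\big|\phi(x)-\Phi^{\pi_{x_0}(x)}(x)\big|\le C|x-x_0|^{k+1}
\end{equation}
on a ball about $x_0$ of a radius independent of $x_0$.

{\em Step 3: smoothness.} Let $x_0,x_1\in W_\rho$ be at a small distance $\tau$, and put $q=\pi_{x_0}-\pi_{x_1}$. By \eqref{eq:jet}, \eqref{eq:inj} and \eqref{eq:cramer}, we have $\delta_\iota q=O(\tau^{k+1})$ on the ball $B_\tau$ of radius $\tau$ about $x_0$, for every $\iota$.

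By Lemma \ref{lem:bezout}(ii), for some $\iota$ the Taylor polynomial $d$ of degree $\nu$ of $\delta_\iota$ at $x_0$ satisfies $\sup_{B_\tau}|d|\ge c\tau^\nu$. Also $\delta_\iota-d=O(\tau^{\nu+1})$. For polynomials of bounded degree, $\sup|d\cdot q|\ge c\sup|d|\sup|q|$ on any ball, by rescaling and compactness. Hence $\sup_{B_\tau}|q|\le C\tau^{k+1-\nu}$ for small $\tau$, and
$$
|\partial^\alpha(\pi_{x_0}-\pi_{x_1})(x_1)|\le C|x_0-x_1|^{k+1-\nu-|\alpha|}.
$$
These are Whitney's conditions. They show that $b(x)=\pi_x(x)$ is of class $C^{k-\nu}$, with bounded derivatives $\partial^\alpha b(x)=(\partial^\alpha\pi_x)(x)$. We have $|b|\le2\rho$, and $\phi(x)=\Phi^{b(x)}(x)$ by \eqref{eq:jet}.

By \eqref{eq:inj}, these two properties determine $b$ at the regular points of $F$, which are dense. So $b$ does not depend on $k$, and it is smooth. The bounds on its derivatives of order $\le k-\nu$ involve only $\rho$ and the $C^{2N+2}$-norms of the data. \qed

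\section{Proof of Theorems \ref{thm:exist}, \ref{thm:persist} and \ref{thm:reduce}} \label{sec:proof}

By Lemma \ref{lem:bezout}(iii), $F$ is regular in codimension one on a neighbourhood of $K$, and so are all nearby systems. For every $R$, the maps $\Phi^t$, $|t|\le R$, are defined and obey the group law on a small enough neighbourhood of $K$. We always work in such neighbourhoods. By compactness, we use one $\varepsilon_0$ in \eqref{eq:inj} for all points near $K$.

\subsection{First integrals}

The next lemma takes the place of analytic continuation along a fiber.

\begin{Lemma} \label{lem:int}
Let $g$ be a first integral on an open set where $F$ is regular in codimension one.

{\rm(a)} There are unique smooth functions $g_i$ with $\ddd g=\sum g_i\,\ddd f_i$, and they are first integrals.

{\rm(b)} Let $g_\alpha$, $\alpha\in\Z_+^n$, be obtained by iterating {\rm(a)}. For every $N$, locally uniformly in $x$ and $y$,
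$$
g(y)=\sum_{|\alpha|<N}\frac{g_\alpha(x)}{\alpha!}\,(F(y)-F(x))^\alpha+O(|y-x|^N).
$$

{\rm(c)} The function $g$ is constant on every connected subset of a level set of $F$.
\end{Lemma}

\begin{proof}
(a) Near a regular point, $g$ is a function of $F$. So $X_g=Xc$ on the regular set, where $c$ is smooth and constant along orbits. We must show that $c$ extends smoothly across a given point $p$. Let $\phi_s$ be the flow of $X_g$; it preserves $F$. For small $\rho$ and $s_0$, Theorem \ref{thm:shift} gives smooth maps $b_s$ on $W_\rho$, $0\le s\le s_0$, with $\phi_s(x)=\Phi^{b_s(x)}(x)$ and $|b_s|\le2\rho<\varepsilon_0$. At a regular point we also have $\phi_s(x)=\Phi^{sc(x)}(x)$ as long as $|sc(x)|\le\varepsilon_0$, and then $sc(x)=b_s(x)$ by \eqref{eq:inj}. Thus $|sc(x)|$ never reaches $\varepsilon_0$, and $c=b_{s_0}/s_0$. The other assertions follow from the density of regular points.

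(b) At regular points the $g_\alpha$ are the partial derivatives of $g$ with respect to $F$, so the order of iteration does not matter. Let $h_N[g](y)$ be the remainder in the formula. It vanishes at $y=x$, and $\ddd h_N[g]=\sum_ih_{N-1}[g_i]\,\ddd f_i$. Use induction on $N$.

(c) By (b), $|g(y)-g(x)|\le C|y-x|^{2n+1}$ locally on a level set. As in the proof of Sard's theorem, cover a compact piece of the level set by $O(\tau^{-2n})$ cubes of side $\tau$. We see that $g$ maps the level set to a set of measure zero. A connected subset of $\R$ of measure zero is a point.
\end{proof}

\subsection{Periods}

A {\em period} is a smooth map $a$ from an open set to $\R^n$ such that $\Phi^{a(y)}(y)=y$ identically.

\begin{Lemma} \label{lem:per}
{\rm(a)} The components of a period $a$ are first integrals, and the form $a\cdot\ddd F=\sum a_i\,\ddd f_i$ is closed.

{\rm(b)} Two periods that differ by at most $\varepsilon_0$ coincide.

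{\rm(c)} Let $a_0$ be smooth near $x\in K$, and suppose that $y\mapsto\Phi^{a_0(y)}(y)$ has the same Taylor series at $x$ as the identity. Then there is a period $a$ near $x$ such that $a-a_0$ is flat at $x$.

{\rm(d)} Every germ of a period at a point $x_0\in K$ extends to a period on a neighbourhood of $K$.
\end{Lemma}

\begin{proof}
(a) Differentiating the identity $\Phi^{a(y)}(y)=y$ gives $\ddd\Phi^t(y)=\Id-X\,\ddd a$ at $t=a(y)$. This operator is symplectic, and $\Omega(X_i,X_j)=0$. Hence $\sum\ddd a_i\wedge\ddd f_i=0$. Contraction with $X_j$ gives $\sum(X_ja_i)\,\ddd f_i=0$, so $X_ja_i=0$.

(b) The difference is a period. By \eqref{eq:inj}, it vanishes at regular points.

(c) The map $\phi(y)=\Phi^{a_0(y)}(y)$ preserves $F$, and $|\phi-\Id|\le\rho^{N_0}$ on $W_{2\rho}$ for small $\rho$. By Theorem \ref{thm:shift}, $\phi(y)=\Phi^{b(y)}(y)$ with $b$ smooth and small. Then $a=a_0-b$ is a period. By \eqref{eq:inj}, $Xb$ is flat at $x$. By \eqref{eq:cramer}, so is each $\delta_\iota b$. Some $\delta_\iota$ is not flat, so $b$ is flat.

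(d) Assume that $F(K)=0$, and let $a$ be the germ. By Borel's theorem, there is a smooth map $A:\R^n\to\R^n$ with $\partial^\alpha A(0)=a_\alpha(x_0)$ for all $\alpha$. Put $\phi(y)=\Phi^{A(F(y))}(y)$. Let $S$ be the closed set of points of $K$ at which $\phi-\Id$ is flat.

We claim that $x\in S$ if and only if there is a germ of a period $a'$ at $x$ with $a'_\alpha(x)=\partial^\alpha A(0)$ for all $\alpha$. The ``if'' part follows from Lemma \ref{lem:int}(b). Conversely, (c) gives a period $a'$ with $a'-A\circ F$ flat at $x$. By \eqref{eq:cramer}, the operation $g\mapsto g_i$ preserves flatness at $x$, and the claim follows.

In particular, $x_0\in S$. Let $S_0$ be the connected component of $S$ containing $x_0$. The germs $a'$ at the points of $S_0$ all take the value $A(0)$ at their base points. By (b), they glue to a period $a'$ on an open set $V\supset S_0$, and $a'$ extends $a$.

Suppose that $S_0\ne K$. Take a compact neighbourhood $V_1\subset V$ of $S_0$ in $K$ with $V_1\ne K$. Since $K$ is compact and connected, the component $S_1$ of $V_1$ containing $S_0$ meets the boundary of $V_1$ in $K$. So $S_1\ne S_0$. By Lemma \ref{lem:int}(c), all $a'_\alpha$ are constant on $S_1$. Thus $S_1\subset S$, which contradicts the definition of $S_0$.
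\end{proof}

\begin{Lemma} \label{lem:formal}
Let $Z$ be a formal vector field at $x\in K$ with $Z(x)=0$, $Zf_i=0$ and $[Z,X_i]=0$ for all $i$. Then there is a smooth map $b$ near $x$, with $b(x)\in\fs_x$, such that $Xb$ has Taylor series $Z$ and $y\mapsto\Phi^{b(y)}(y)$ has Taylor series $\exp Z$.
\end{Lemma}

\begin{proof}
Over the field of fractions of the ring of formal series, $\ker\ddd F$ is the image of $X$. So $Z=X\hat b$ for a vector $\hat b$ over this field. By \eqref{eq:cramer}, all $\delta_\iota\hat b$ are power series. The $\delta_\iota$ are coprime, so $\hat b$ is a power series. From $[X_i,Z]=0$ we get $X_i\hat b=0$.

Let $b$ be smooth with Taylor series $\hat b$, and let $\phi_s$ be the flow of $Xb$. Then $\phi_1(y)=\Phi^{t(y)}(y)$, where $t(y)=\int_0^1b(\phi_s(y))\,\ddd s$. The difference $t-b$ is flat at $x$, and $\phi_1$ has Taylor series $\exp Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

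{\em Step 1: the action.} By Lemmas \ref{lem:per}(a) and \ref{lem:int}(c), a period defined near $K$ is constant on $K$. Let $\Lambda\subset\R^n$ be the group of these constant values. By Lemma \ref{lem:per}(b), $\Lambda$ is discrete, and each $\xi\in\Lambda$ comes from a unique germ $a_\xi$ along $K$. Extend the map $\xi\mapsto a_\xi$ linearly to $\ft$.

By Lemma \ref{lem:per}(a), the fields $Z_\xi=Xa_\xi$ commute, are symplectic and preserve $F$. The flow of $Z_\xi$ is $y\mapsto\Phi^{sa_\xi(y)}(y)$. Its time-one map is the identity near $K$ exactly when $\xi\in\Lambda$. Since $K$ is compact and invariant, we get an effective action of $T=\ft/\Lambda$ on arbitrarily small invariant neighbourhoods of $K$.

{\em Step 2: orbits.} Fix $x\in K$. Its stabilizer $S_x\subset\R^n$ has identity component $\fs_x$, and $S_x/\fs_x$ is a lattice of rank $r_c(x)$. Clearly $\Lambda\subset S_x$. We show that every $t\in S_x$ has a positive multiple in $\Lambda+\fs_x$.

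Let $\phi$ be the Taylor series of $\Phi^t$ at $x$. The Jordan decompositions of its finite jets give $\phi=\phi_{ss}\phi_u$, with commuting semisimple and unipotent formal diffeomorphisms. Like $\phi$, both preserve the Taylor series of the $f_i$ and of the $X_i$. The map $\phi_{ss}$ is linear in suitable formal coordinates. In these coordinates, the Zariski closure of the group generated by $\phi_{ss}$ is a commutative real linear algebraic group. It still preserves the $f_i$ and the $X_i$, and it commutes with $\phi_u$, since these conditions are algebraic. It has finitely many connected components. So $\phi_{ss}^q=\exp Z_0$ for some $q\ge1$ and some $Z_0$ in its Lie algebra.

The formal field $Z=Z_0+q\log\phi_u$ satisfies the hypotheses of Lemma \ref{lem:formal}, and $\exp Z=\phi^q$. With $b$ from that lemma, Lemma \ref{lem:per}(c) applies to $a_0=qt-b$. By Lemma \ref{lem:per}(d), $qt-b(x)\in\Lambda$, as required.

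Thus the image of $\ft$ in $\R^n/\fs_x$ is the span of $S_x/\fs_x$. Therefore $\dim T\cdot x=r_c(x)$.

{\em Step 3: isotropy.} The isotropy algebra of $x$ is $\ft\cap\fs_x$. For $\xi$ in it, the linearization of $Z_\xi$ at $x$ is
$$
B_\xi=A_\xi+N,\qquad N=X(x)\,\ddd a_\xi(x).
$$
By Lemma \ref{lem:int}(a), $N=X(x)\,c\;\ddd F(x)$ for some matrix $c$. We have $\ddd F\,X=0$, $A_\xi X(x)=0$ and $\ddd F(x)A_\xi=0$. Hence $N^2=0$, and $N$ commutes with $A_\xi$. The operator $B_\xi$ belongs to the Lie algebra of a compact group, so it is semisimple with imaginary spectrum. It follows that $B_\xi=A_\xi^e\in\fe_x$.

If $B_\xi=0$, then $Z_\xi=0$ near $x$, because a compact group action is linearizable at a fixed point. Then $a_\xi=0$ near $x$, and $\xi=0$. So the map $\xi\mapsto B_\xi$ is injective.

To see that it is onto $\fe_x$, take $t\in\fs_x$. The semisimple part of the formal field $Xt$ annihilates the $f_i$ and commutes with the $X_i$. It is linear in suitable formal coordinates tangent to the given ones. An integer linear relation between its eigenvalues also holds for their imaginary parts. So the linear field $A_t^e$ in these coordinates preserves the $f_i$ and the $X_i$ as well, and so does the torus obtained as the closure of its flow.

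The Lie algebra of this torus is spanned by fields $Z$ with $\exp Z=\Id$. For each of them, Lemmas \ref{lem:formal} and \ref{lem:per}(c,d) give $\xi\in\Lambda\cap\fs_x$ such that $Z_\xi$ has Taylor series $Z$. Hence $A_t^e$ is a linear combination of the $B_\xi$. This proves (a).

{\em Step 4: parts {\rm(b)} and {\rm(c)}.} If $\Omega=\ddd\theta$ near $K$, average $\theta$ over $T$. Then $\theta(Z_\xi)$ is a Hamiltonian for $Z_\xi$; for $\xi\in\Lambda$ it is Mineur's integral of $\theta$ over the closed trajectory.

Suppose instead that $K$ is locally connected. Near $x\in K$, take the primitive of $a_\xi\cdot\ddd F$ that vanishes at $x$. It is a first integral, so by Lemma \ref{lem:int}(c) it vanishes on a neighbourhood of $x$ in $K$. These germs are therefore compatible along $K$, and they define a Hamiltonian on a neighbourhood of $K$.

Finally, the generator of a symplectic $F$-preserving circle action is locally the Hamiltonian field of a first integral. By Lemma \ref{lem:int}(a), it equals $Xc$, where the components of $c$ are smooth first integrals. Its flow is $y\mapsto\Phi^{sc(y)}(y)$. So $c$ is a period, and $c=a_\xi$ near $K$ for some $\xi\in\Lambda$. \qed

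\subsection{Proof of Theorem \ref{thm:persist}}

Let $a=a_\xi$, where $\xi$ belongs to a basis of $\Lambda$. On a fixed small neighbourhood of $K$, put
$$
\tilde\phi(y)=\tilde\Phi^{a(y)}(y).
$$
This map preserves $\tilde F$. It tends to the identity in $C^k$ as the perturbation tends to zero in $C^{k+1}$.

Cover $K$ by finitely many cubes $W_\rho$ as in Theorem \ref{thm:shift}, with $2\rho\le\varepsilon_0/2$. For small perturbations, that theorem gives $\tilde\phi(y)=\tilde\Phi^{\tilde b(y)}(y)$ on each cube. By \eqref{eq:inj}, the maps $\tilde b$ agree on overlaps. Thus $\tilde a_\xi=a_\xi-\tilde b$ is a period of the perturbed system on a fixed neighbourhood $V$ of $K$.

Let the perturbation tend to zero in $C^{k'}$, with $k'$ large. Then $\tilde b$ stays bounded in $C^{k+1}$, and $|\tilde X\tilde b|\le2|\tilde\phi-\Id|\to0$. Any limit $b$ satisfies $Xb=0$, and so $b=0$. By the Arzel\`a--Ascoli theorem, $\tilde b\to0$ in $C^k$ on compact subsets of $V$.

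By Lemma \ref{lem:per}(a), the fields $\tilde Z_\xi=\tilde X\tilde a_\xi$ commute and preserve $\tilde\Omega$ and $\tilde F$. They tend to the fields $Z_\xi$. Take a $T$-invariant neighbourhood $U_1$ of $K$ with compact closure in $V$. If $\ell$ is large and $\varepsilon$ is small, the joint flow of the $\tilde Z_\xi$ keeps $U_1$ inside $V$ for times in the unit cube. It is periodic in each time, since the $\tilde a_\xi$ are periods. This defines the action on the saturation of $U_1$, and the convergence follows from that of the generators. \qed

\subsection{Proof of Theorem \ref{thm:reduce}} \label{subsec:reduce}

We shrink $U_1$ several times, independently of the perturbation. Write $g\cdot y$ for the unperturbed action and $g*y$ for the perturbed one.

(a) Following Grove and Karcher \cite{gk}, take a $T$-invariant metric, and let $\chi(y)$ be the Riemannian centre of mass of the points $g^{-1}\cdot(g*y)$, $g\in T$. Then $\chi$ is close to the identity, and $\chi(g*y)=g\cdot\chi(y)$. Put $\psi=\chi^{-1}$.

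(b) Suppose that $K$ is an orbit. The orbit map $T\to K$ is then injective on real cohomology. It is homotopic, in a tubular neighbourhood of $K$, to an orbit map of the perturbed action. The latter pulls $\tilde\Omega$ back to zero, because the fields $\tilde X_i$ span isotropic subspaces. So $\tilde\Omega$ is exact on the tubular neighbourhood, and so is $\Omega$.

In either case of (b), therefore, $\psi^*\tilde\Omega-\Omega$ is a small exact invariant form. On a slightly smaller fixed neighbourhood it has a small primitive, which we average over $T$. Moser's path method now gives an equivariant correction of $\psi$, close to the identity, after which $\psi^*\tilde\Omega=\Omega$.

(c) Use $\psi$ to identify the two phase spaces. We may normalize the periods of $f_1,\dots,f_k$ to be $1$. The constant vectors $e_1,\dots,e_k$ of the standard basis then belong to $\Lambda$. Since the two actions and the two symplectic forms now coincide,
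$$
\ddd f_j=\tilde a_{e_j}\cdot\ddd\tilde F,\qquad1\le j\le k,
$$
with $\tilde a_{e_j}$ close to $e_j$. Thus $\ddd G=c\;\ddd\tilde F$ for an invertible smooth matrix $c$. It follows that $G$ is integrable and regular in codimension one, and that the components of each of the maps $G$ and $\tilde F$ are first integrals of the other. By Lemma \ref{lem:int}(c), a connected set lies in a level set of $G$ if and only if it lies in a level set of $\tilde F$. \qed

\end{document}
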